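\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Simple zeros and linear combinations of $L$-functions]{Simple zeros of the Riemann zeta function and Montgomery's conjecture on linear combinations of Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Montgomery conjectured that almost all zeros of a real linear combination of Dirichlet $L$-functions lie on the critical line. Bombieri and Hejhal derived this from the generalized Riemann hypothesis (GRH) and a hypothesis on the spacing of zeros. Starting from the recently announced proof of GRH, we determine exactly what is still needed. The conjecture is equivalent to a weak spacing hypothesis, and also to Hejhal's central limit theorem for $\log|L'(\rho,\chi)|$. In particular, it implies that almost all zeros of the Riemann zeta function are simple.

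With no spacing hypothesis, we show that at least $19/27$ of the zeros of every real combination, with any number of terms, are simple and on the critical line. On average over the signs of the coefficients, at least $137/162>84.5\%$ of the zeros are on the line, and we exhibit individual combinations satisfying this bound. For two terms, the previous proportions were $31\%$, due to Lamzouri, and $34.5\%$ under GRH, due to Bombieri and Hejhal.
\end{abstract}

\maketitle

\section{Introduction}

Davenport and Heilbronn \cite{DaHe} discovered that a functional equation of Riemann's type does not keep the zeros of a Dirichlet series on the critical line. The classical examples are linear combinations of $L$-functions. Montgomery conjectured that for such functions the zeros off the line nevertheless have density zero. This paper concerns the case of Dirichlet $L$-functions.

Throughout, $T$ is large and
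$$
\ell:=\log T,\qquad \sigma:=\sqrt{\tfrac12\log\log T},\qquad N:=\frac{T\ell}{2\pi}.
$$
Let $\chi$ be a primitive Dirichlet character, the trivial one being allowed. We write $\Gamma_\chi$ for the multiset of ordinates in $(T,2T]$ of the zeros of $L(s,\chi)$, so that $|\Gamma_\chi|\sim N$. Choose $\theta_\chi$ so that $e^{-2i\theta_\chi}$ is the root number of $\chi$, with $\theta_\chi=0$ if $\chi$ is real.

Let $\chi_1,\dots,\chi_J$ be distinct primitive characters of the same parity, whose conductors $q_j$ divide an integer $q$. By a \emph{real combination} we mean a function
\begin{equation}\label{Eq:F}
F(s)=\sum_{j=1}^J e^{i\theta_{\chi_j}}P_j(s)L(s,\chi_j),
\end{equation}
where $P_j$ is a non-zero Dirichlet polynomial supported on the divisors of $q/q_j$, and
$$
b_j(t):=(q/q_j)^{it/2}P_j(1/2+it)
$$
is real for real $t$. When every $q_j$ equals $q$, the $P_j$ are just non-zero real numbers. Each term of \eqref{Eq:F} satisfies the same functional equation, and the argument principle shows that $F$ has $(1+o(1))N$ zeros with ordinates in $(T,2T]$. Let $N_0(T,F)$ count those on the critical line, with multiplicity, and let $N_0^s(T,F)$ count the simple ones on the line. \emph{Montgomery's conjecture for $F$} states that $N_0(T,F)\sim N$.

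Bombieri and Hejhal \cite{BoHe} proved the conjecture, for constant coefficients, under two assumptions. One is GRH. The other says that the proportion of gaps $\gamma_{n+1}-\gamma_n\leq \eps/\ell$ between the zeros of each $L(s,\chi_j)$ tends to $0$ with $\eps$. In November 2026, Alp\"oge and Claude \cite{Al} announced a proof, formalized in Lean, that no Dirichlet $L$-function vanishes in $\re(s)>1/2$; see Liu \cite{Liu} for a written account. We use this statement throughout, and we use nothing from its proof. A reader who prefers to do so may regard our theorems as conditional on GRH for Dirichlet $L$-functions.

\subsection{A converse to the theorem of Bombieri and Hejhal}
It is now natural to ask whether the spacing assumption can be dropped. Our first result gives the exact condition that must replace it.

\begin{thm}\label{Thm:Equivalence}
The following statements are equivalent.
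\begin{enumerate}
\item[(i)] Montgomery's conjecture holds for every real combination.
\item[(ii)] For every primitive character $\chi$ and every $\eps>0$, only $o(N)$ ordinates $\gamma_n\in\Gamma_\chi$ satisfy $\gamma_{n+1}-\gamma_n\leq e^{-\eps\sigma}/\ell$.
\item[(iii)] For every primitive character $\chi$, the distribution of
$$
\frac1\sigma\log\frac{|L'(1/2+i\gamma,\chi)|}{\ell},\qquad \gamma\in\Gamma_\chi,
$$
tends to the standard normal law. (The value at a multiple zero is $-\infty$.)
\end{enumerate}
More precisely, \textup{(ii)} and \textup{(iii)} are equivalent for each $\chi$, and their validity for $\chi_1,\dots,\chi_J$ implies Montgomery's conjecture for \eqref{Eq:F}. Conversely, they hold for a character $\chi$ of conductor $q$ as soon as the conjecture holds for all the functions
\begin{equation}\label{Eq:Partners}
F_p^\pm(s)=(1+p^{1/2-s})e^{i\theta_\chi}L(s,\chi)\pm(1+q^{1/2-s})L(s,\psi_p),
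\end{equation}
where $p\nmid 2q$ is prime and the Legendre symbol $\psi_p$ has the parity of $\chi$.
\end{thm}

Statement (iii) for the zeta function was proved by Hejhal \cite{He} under the Riemann hypothesis and a stronger spacing hypothesis. Taking $\chi$ trivial, we see that a statement about the horizontal position of zeros forces one about their multiplicity.

\begin{cor}\label{Cor:Simple}
If Montgomery's conjecture holds for $(1+p^{1/2-s})\zeta(s)\pm 2L(s,\psi_p)$, for both signs and all primes $p\equiv1\pmod 4$, then almost all zeros of $\zeta(s)$ are simple.
\end{cor}

\begin{rem}
We do not prove Montgomery's conjecture. By Corollary \ref{Cor:Simple}, a proof would also show that $100\%$ of the zeta zeros are simple, which is not known to follow from GRH. The best published proportion of which we are aware is $19/27$. It is due to Conrey, Ghosh and Gonek \cite{CGG}, and Bui and Heath-Brown \cite{BuHB} obtained it from the Riemann hypothesis alone.
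\end{rem}

\subsection{Proportions of zeros on the critical line}
For constant coefficients, Selberg showed that $N_0(T,F)\gg_F N$, and Dousselin made this explicit, with a constant of about $7\times10^{-9}$ when $J=2$; see \cite{La2} for references. Lamzouri \cite{La2} recently reached $31\%$ for $J=2$ without GRH, building on \cite{AlFu} and \cite{La1}. Under GRH, Bombieri and Hejhal \cite[Theorem C]{BoHe} had obtained $34.5\%$ for $J=2$. We more than double these proportions, for every $J$.

\begin{thm}\label{Thm:Every}
For every real combination $F$ we have
$$
\liminf_{T\to\infty}\frac{N_0^s(T,F)}{N}\geq\frac{19}{27}=0.7037\ldots
$$
\end{thm}

One can go beyond the known proportion of simple zeros by varying the signs. For $\mathbf e\in\{\pm1\}^J$, let $F_{\mathbf e}$ be obtained from \eqref{Eq:F} by replacing each $P_j$ with $e_jP_j$.

\begin{thm}\label{Thm:Average}
For every real combination $F$ we have
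$$
\liminf_{T\to\infty}\frac1{2^J}\sum_{\mathbf e\in\{\pm1\}^J}\frac{N_0(T,F_{\mathbf e})}{N}\geq\frac{137}{162}=0.8456\ldots
$$
\end{thm}

For some functions, complex conjugation performs this average.

\begin{cor}\label{Cor:Example}
Let $b\neq0$ be real. As $T\to\infty$, a proportion at least $137/162-o(1)$ of the non-trivial zeros of
$$
L(s,\psi_5)+ib\,(1-5^{1/2-s})\zeta(s)
$$
with ordinates in $[-T,T]$ lie on the critical line.
\end{cor}

These series have periodic coefficients, and infinitely many zeros in $\re(s)>1$ by the theorem of Saias and Weingartner \cite{SaWe}.

Our starting point is the observation of Bombieri and Hejhal that near a typical height one term of \eqref{Eq:F} is far larger than the others. The bound of \cite{La2} subtracts all the badly spaced zeros of both $L$-functions. However, such a zero matters only where its $L$-function is the largest term. We show that the moments of Conrey, Ghosh and Gonek and Montgomery's pair correlation sum are asymptotically independent of the small primes, which decide the largest term. This gives Theorem \ref{Thm:Every}.

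The other two theorems come from following a tight cluster of zeros of the largest term under the perturbation by the remaining terms. For the two signs together, at least two zeros stay on the line, which leads to Theorem \ref{Thm:Average}. For one of the signs a zero leaves the line, provided that the perturbation has the right size and does not vanish at the cluster. The main difficulty in Theorem \ref{Thm:Equivalence} is to arrange this without any knowledge of where the clusters lie. We do so by showing that among sufficiently many auxiliary $L$-functions, a suitable one exists at all but an arbitrarily small proportion of the zeros.

\section{Perturbations of holomorphic functions with only real zeros}

For $C\geq1$ let $\mc K(C)$ be the set of functions $f$ holomorphic in $|z|<5$, real on the real axis, with only real zeros, and satisfying $|f|\leq C$ and $|f(-i)|\geq1$. This set is compact by the theorems of Montel and Hurwitz. If $x_1,\dots,x_n$ are the zeros of $f\in\mc K(C)$ in $[-2,2]$, then
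\begin{equation}\label{Eq:Factor}
n\ll_C1\qquad\text{and}\qquad |f(z)|\asymp_C\prod_{i\leq n}|z-x_i|\quad\text{for }|z|\leq1.
\end{equation}
The first bound is Jensen's inequality. For the second, put $u=f/\prod(z-x_i)$. Then $|u|\leq C$ in $|z|\leq3$ by the maximum principle, and $|u(-i)|\geq3^{-n}$. It remains to apply Harnack's inequality to $\log(C/|u|)$ in $|z|<2$.

\begin{lem}\label{Lem:Stay}
Let $f\in\mc K(C)$ with $f(0)=0$. Let $g$ be holomorphic on $|z|\leq1$ and real on the real axis, and let $\|g\|$ be its maximum modulus there.
\begin{enumerate}
\item[(a)] Suppose that $\delta>0$ is small in terms of $C$, that $|f'(0)|\geq\delta$ and that $\|g\|\leq\delta^4$. Then $f+g$ has a simple real zero in $|z|<\delta^2$, and $f$ has no zero in $0<|z|\leq2\delta^2$.
\item[(b)] Suppose that $0<r<1/10$, that $f$ has no zero in $r<|z|\leq3r$, and that $\|g\|$ is small in terms of $C$ and $r$. Then $g+f$ and $g-f$ together have at least two zeros in $(-2r,2r)$, counted with multiplicity.
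\end{enumerate}
\end{lem}

\begin{proof}
In (a), Taylor's formula gives $|f(z)|\geq\delta|z|/2$ for $|z|\leq2\delta^2$. By Rouch\'e's theorem $f+g$ has exactly one zero in $|z|<\delta^2$, and it is real by symmetry.

In (b), we have $|f(\pm2r)|>\|g\|$ by \eqref{Eq:Factor}. If $f(2r)$ and $f(-2r)$ have opposite signs, then both $g+f$ and $g-f$ change sign in the interval. Otherwise one of these functions is positive at both endpoints and the other is negative at both. They share the value $g(0)$ at the origin, so one of them has at least two zeros.
\end{proof}

\begin{lem}\label{Lem:Leave}
For each $C$ there is $c>0$ with the following property. Let $f,g\in\mc K(C)$ with $|g(0)|\geq1/C$. Suppose that $f$ vanishes at $0$ and at $d\geq0$, to order at least two if $d=0$. If $0<\delta\leq c$ and $d\leq c\delta$, then one of $f\pm\delta g$ has a non-real zero in $|z|<1$.
\end{lem}

\begin{proof}
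Otherwise there are counterexamples $f_n,g_n,\delta_n,d_n$ with $\delta_n\to0$ and $d_n/\delta_n\to0$. By compactness we may assume that $h_n=f_n/g_n$ converges uniformly near $0$ to a function $h$, which has a zero of some finite order $m\geq2$ at $0$. Fix a small closed disc $D$ about $0$ in which $hh'$ has no other zero. We may assume that $h$ is positive at the right end of the real diameter of $D$.

For large $n$, Hurwitz's theorem shows that $h_n'$ has exactly $m-1$ zeros in $D$, and that each of $h_n\pm\delta_n$ has exactly $m$. The latter are real by assumption. By Rolle's theorem the zeros $c_1\leq\dots\leq c_{m-1}$ of $h_n'$ are therefore real, and they weakly interlace the zeros of each of $h_n\pm\delta_n$. Hence
$$
(-1)^{m-i}\big(h_n(c_i)\pm\delta_n\big)\geq0
$$
for both signs, which forces $|h_n(c_i)|\geq\delta_n$ for every $i$. But one of the $c_i$ lies in $[0,d_n]$, where $h_n\ll d_n$. This is a contradiction.
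\end{proof}

\section{Dirichlet $L$-functions at the scale of the average gap}

In Sections 3 and 4 we fix a finite set of distinct primitive characters. The letter $\chi$ denotes one of them and $q$ is its conductor. Implied constants may depend on this set unless we say otherwise.

\subsection{Size and shape}
Let $\xi(s,\chi)$ be the completed $L$-function, including the factor $s(s-1)$ if $q=1$. Let $Z_\chi(t)=e^{i\theta_\chi+i\vartheta_\chi(t)}L(1/2+it,\chi)$ be Hardy's function, where $\vartheta_\chi$ is the argument of the gamma factor. It is real for real $t$ and holomorphic near $[T,2T]$. Up to a non-vanishing factor, the value of \eqref{Eq:F} at $1/2+it$ is
\begin{equation}\label{Eq:G}
\sum_{j\leq J}b_j(t)Z_{\chi_j}(t).
\end{equation}
With $s_t=1/2+2\pi/\ell+it$ and $y=T^{1/\log\log T}$, define
\begin{align*}
A_\chi(t)&:=|L(s_t,\chi)|, & f_{\chi,t}(z)&:=\frac{Z_\chi(t+2\pi z/\ell)}{A_\chi(t)},\\
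R_\chi(t)&:=1+\frac1\ell\Big|\frac{\xi'}{\xi}(s_t,\chi)\Big|, & X_\chi(t)&:=\frac1\sigma\re\sum_{\ell<p\leq y}\frac{\chi(p)}{p^{1/2+it}}.
\end{align*}
We also fix finitely many non-zero real trigonometric polynomials $b(t)$. We call $t\in[T,2T]$ \emph{$C$-regular} if, for all our $\chi$ and $b$,
$$
R_\chi(t)\leq C,\qquad |\log A_\chi(t)-\sigma X_\chi(t)|\leq\sqrt\sigma,\qquad |b(t)|\geq1/C.
$$

\begin{lem}\label{Lem:Regular}
Let $T$ be large.
\begin{enumerate}
\item[(a)] If $R_\chi(t)\leq C$, then $f_{\chi,t}\in\mc K(e^{O(C)})$. Moreover $R_\chi(t')\ll C$ and $A_\chi(t')\asymp_C A_\chi(t)$ for $|t'-t|\leq2\pi/\ell$.
\item[(b)] Let $\eps>0$ be fixed and let $\mc E\subset[T,2T]$ have measure at most $\eps T$. Then all but $O_\chi(\sqrt\eps N)$ ordinates in $\Gamma_\chi$ are within $2\pi/\ell$ of a point of $[T,2T]\setminus\mc E$.
\item[(c)] For each $\eps>0$ there is $C$ such that all but $\eps N$ ordinates in $\Gamma_\chi$ are $C$-regular.
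\end{enumerate}
\end{lem}

\begin{proof}
By GRH and the Hadamard product,
\begin{equation}\label{Eq:Poisson}
\sum_\rho\frac1{|s_t-\rho|^2}=\frac\ell{2\pi}\re\frac{\xi'}\xi(s_t,\chi)\leq\ell^2R_\chi(t).
\end{equation}
Since $\log|1+w|\leq\re w+|w|^2/2$, it follows that $\log|\xi(s,\chi)/\xi(s_t,\chi)|\leq O(R_\chi(t))$ when $s-s_t\ll1/\ell$. Stirling's formula gives $|f_{\chi,t}(-i)|=e^{\pi+o(1)}$, and shows that $Z_\chi(t)/\xi(1/2+it,\chi)$ has bounded logarithmic derivative. This proves the first claim in (a). As $\xi'/\xi$ has positive real part in $\re(s)>1/2$, the Schwarz--Pick lemma gives $R_\chi(t')\ll R_\chi(t)$. Integrating $L'/L$ gives the claim about $A_\chi$.

Next we use Selberg's formula (see \cite[\S14.21]{Ti}; the proof is the same for $L(s,\chi)$). With $x=T^{1/(2\pi)}$ and $S(t)=\sum_{n\leq x^2}\Lambda_x(n)\chi(n)n^{-s_t}$, it gives
$$
\frac{L'}L(s_t,\chi)\ll\ell+|S(t)|,\qquad
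\log L(s_t,\chi)=\sum_{2\leq n\leq x^2}\frac{\Lambda_x(n)\chi(n)}{n^{s_t}\log n}+O\Big(1+\frac{|S(t)|}\ell\Big).
$$
Here $0\leq\Lambda_x\leq\Lambda$, and $\Lambda_x(n)=\Lambda(n)$ for $n\leq x$. By the mean value theorem for Dirichlet polynomials, the mean squares over $[T,2T]$ of $R_\chi$, of $\log A_\chi-\sigma X_\chi$ and of $\sigma X'_\chi$ are $O(1)$, $O(\log\sigma)$ and $O(\log^2y)$ respectively. The last bound shows that, outside a set of $t$ of measure $o(T)$,
\begin{equation}\label{Eq:Stable}
\sigma|X_\chi(t')-X_\chi(t)|\leq1\quad\text{whenever }|t'-t|\leq2\pi/\ell.
\end{equation}

By \eqref{Eq:Poisson}, there are $O(R_\chi(t))$ ordinates within $2\pi/\ell$ of $t$. So the number of exceptions in (b) is $\ll\ell\int_{\mc E}R_\chi(t)\,dt\ll\sqrt\eps N$.

Finally, the set of $t\in[T,2T]$ with $|b(t)|<1/C$ has measure at most $\eps T$ for large $C$. Hence, outside a set of arbitrarily small relative measure, $t$ satisfies \eqref{Eq:Stable} and is $C$-regular, even with $\sqrt\sigma/2$ in place of $\sqrt\sigma$. By (a), every point within $2\pi/\ell$ of such a $t$ is $O(C)$-regular. Now (c) follows from (b).
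\end{proof}

\subsection{Weights depending on the small primes}
Let $\mathbf X(t)$ be the vector of the $X_\chi(t)$. For a function $\phi$ of such a vector, $\E\phi$ denotes its mean with respect to the standard Gaussian measure. If $W$ is a fixed real polynomial, then $W(\mathbf X(t))=\mc W(1/2+it)$, where
$$
\mc W(s)=\sum_{(h,k)=1}w(h,k)\Big(\frac kh\Big)^{s-1/2}.
$$
Here $hk$ is a product of $O(1)$ primes from $(\ell,y]$, so $hk\leq T^{o(1)}$. Expanding the powers of the prime sums, and using $\sum_{\ell<p\leq y}\chi\overline{\chi'}(p)/p\ll1$ for $\chi\neq\chi'$, we obtain
$$
w(h,k)\ll(hk)^{-1/2}\qquad\text{and}\qquad w(1,1)=\E W+o(1).
$$
Put $\lambda(n)=\prod_{p\mid n}(\log p)/\ell$. Then
\begin{equation}\label{Eq:Negligible}
\sum_{hk>1}|w(h,k)|\frac{\lambda(hk)}{\sqrt{hk}}\ll\frac{\log y}\ell=o(1).
\end{equation}
We shall use the method of moments in the following form. If a sequence of positive measures gives every polynomial $W$ the limiting integral $c\,\E W$, then it gives every bounded continuous $\phi$ the limiting integral $c\,\E\phi$.

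The next lemma is a weighted version of Montgomery's theorem \cite{Mo}.

\begin{lem}\label{Lem:Pair}
Let $\phi$ be bounded and continuous. Let $K\geq0$ be even, with $\widehat K$ smooth and compactly supported in $(-1,1)$. Then
\begin{align}
\frac1N\sum_{\gamma\in\Gamma_\chi}\phi(\mathbf X(\gamma))&\to\E\phi,\label{Eq:CLT}\\
\frac1N\sum_{\gamma\in\Gamma_\chi}\phi(\mathbf X(\gamma))\sum_{\gamma'}K\Big(\frac{(\gamma-\gamma')\ell}{2\pi}\Big)&\to\Big(\widehat K(0)+2\int_0^1u\widehat K(u)\,du\Big)\E\phi,\label{Eq:Pair}
\end{align}
where $\gamma'$ runs over the ordinates of all non-trivial zeros of $L(s,\chi)$.
\end{lem}

\begin{proof}
It suffices to treat a polynomial $W$ in place of $\phi$. If $1<x\leq T$ is rational with denominator $d$, the Landau--Gonek formula \cite{Go93}, whose proof applies to $L(s,\chi)$, gives
$$
\sum_{\gamma\in\Gamma_\chi}x^{i\gamma}=-\frac T{2\pi}\frac{\Lambda(x)\chi(x)}{\sqrt x}+O\big(d\sqrt x\,T^{o(1)}\big),
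$$
where the main term is zero unless $x$ is an integer. Together with \eqref{Eq:Negligible}, this proves \eqref{Eq:CLT}.

By the explicit formula, the inner sum in \eqref{Eq:Pair} is
$$
\widehat K(0)-\frac2\ell\re\sum_n\frac{\Lambda(n)\chi(n)}{n^{1/2+i\gamma}}\widehat K\Big(\frac{\log n}\ell\Big)+O\Big(\frac1\ell\Big).
$$
The error contributes $o(1)$, by the case $1+W^2$ of \eqref{Eq:CLT}. Apply the Landau--Gonek formula to $nh/k$ or its reciprocal. Since $n\leq T^{1-\eta}$ for some $\eta>0$, its errors contribute $o(1)$. The terms with $h=k=1$ contribute
$$
w(1,1)\frac2{\ell^2}\sum_{(n,q)=1}\frac{\Lambda(n)^2}n\widehat K\Big(\frac{\log n}\ell\Big)\to2\,\E W\int_0^1u\widehat K(u)\,du.
$$
If $hk>1$, there is a main term only when $k=nh$, or when $k/h=n(n')^{\pm1}$ with $n$ and $n'$ powers of primes at most $y$. These cases contribute $O(\log y/\ell)$ and $O(\log^2y/\ell^2)$ respectively.
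\end{proof}

\section{Weighted mollified moments}

\subsection{A general mean value}
Fix a multiple $Q$ of $q$, a number $0<\theta<1/2$, and a smooth real function $m$ with compact support in $(-\infty,\theta]$. Put
$$
M_\chi(s):=\sum_{(n,Q)=1}\frac{\mu(n)\chi(n)}{n^s}\,m\Big(\frac{\log n}\ell\Big).
$$
By Fourier inversion, $m(a)=\int e^{-va}\,d\nu(v)$ for a measure $\nu$ on the line $\re v=200$ with rapidly decreasing density. Let $L_Q$ denote an $L$-function without its Euler factors at $p\mid Q$. Then
\begin{equation}\label{Eq:Fourier}
M_\chi(s)=\int\frac{d\nu(v)}{L_Q(s+v/\ell,\chi)}\qquad(\re s>1).
\end{equation}

Let $\psi$ be either $\chi$, or a primitive character whose conductor is a prime dividing $Q$ but not $q$. For $r\in\{0,1,2\}$, $|\alpha_i|\leq20$ and $0\leq\re u_i\leq200$, put
$$
D(s):=\prod_{i\leq r}\frac{L(s+\alpha_i/\ell,\psi)}{L_Q(s+u_i/\ell,\psi)},\qquad
\mathfrak a:=\prod_{p\mid Q}\Big(1-\frac{\psi\overline\chi(p)}p\Big)^{-1},\qquad c:=1+\frac{30}\ell.
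$$
The proof of the following result uses the stationary phase method of Gonek \cite{Go84}, as in \cite{CGG}. The point for us is that the weight factors out.

\begin{pro}\label{Pro:Mean}
Let $W$ be a fixed real polynomial. There is a constant $A$ such that, uniformly for $|\beta|\leq20$, for $T\leq U\leq2T$ and in the parameters above,
\begin{multline*}
\frac1{iT}\int_{c+iT}^{c+iU}D(s)L\Big(1-s+\frac\beta\ell,\overline\chi\Big)M_{\overline\chi}(1-s)\mc W(s)\,ds\\
=\frac{U-T}T\,\mathfrak a^r\,\E W\int\mc I\,d\nu(v)+o\Big(\prod_{i\leq r}(1+|u_i|)^A\Big).
\end{multline*}
Here $\mc I=1$ if $\psi\neq\chi$, while for $\psi=\chi$
\begin{equation}\label{Eq:I}
\mc I=\frac1{2\pi i}\oint_{|z|=30}\frac{e^{z-\beta}(v-\beta)}{(z-\beta)(v-z)}\prod_{i\leq r}\frac{(z+u_i)(\alpha_i+v)}{(z+\alpha_i)(u_i+v)}\,dz.
\end{equation}
\end{pro}

\begin{proof}
In this proof, implied constants may grow polynomially with the $|u_i|$ and $|v|$. Let $I(h,k)$ be the left hand side with $(k/h)^{s-1/2}$ in place of $\mc W(s)$. For large $T$ we have $(hk,Q)=1$.

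\smallskip
\emph{Step 1: stationary phase.} Write $\zeta(s)=\Delta(s)\zeta(1-s)$. For large imaginary part, the functional equation reads
$$
L(1-s,\overline\chi)=\tau(\overline\chi)q^{s-1}\Delta(1-s)L(s,\chi),
$$
up to an exponentially small relative error. Gonek's lemma \cite{Go84} states that for $x>0$, uniformly for $c'$ near $1$,
\begin{multline*}
\frac1{2\pi i}\int_{c'+iT}^{c'+iU}\Delta(1-s)x^{-s}\,ds=e(-x)\mathbf 1_{T<2\pi x\leq U}\\
+O\bigg(x^{-c'}T^{c'-1/2}\Big(1+\sum_{V\in\{T,U\}}\frac T{|V-2\pi x|+\sqrt T}\Big)\bigg),
\end{multline*}
where $e(x)=e^{2\pi ix}$. Write $D(s)L(s-\beta/\ell,\chi)=\sum_lg(l)l^{-s}$ and $a_n=\mu(n)m(\log n/\ell)$. We apply the lemma in the variable $s-\beta/\ell$, with $x_l=lh/(qnk)$, and obtain
\begin{multline}\label{Eq:Step1}
I(h,k)=\frac{2\pi\tau(\overline\chi)}{qT}\sqrt{\frac hk}\sum_{(n,Q)=1}\frac{a_n\overline\chi(n)}n\sum_{T<2\pi x_l\leq U}g(l)(qx_l)^{-\beta/\ell}e(-x_l)\\
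+O(T^{\theta-1/2+\eps}).
\end{multline}

\smallskip
\emph{Step 2: the inner sum.} Put $K=nk$ and consider $\sum_lg(l)e(-lh/(qK))l^{-s}$. Split the sum according to $d=(l,qK)$, and expand the exponential, as a function of $l/d$, in Dirichlet characters $\omega$ modulo $qK/d$. By Parseval's identity and Cauchy's inequality, the moduli of the coefficients sum to at most $\sqrt{qK}$. The series attached to $\omega$ is the twist of $D(s)L(s-\beta/\ell,\chi)$ by $\omega$, with modified Euler factors at the primes dividing $qK$. By GRH, the whole series therefore continues to $\re s\geq1/2+\eps$, and is $\ll\sqrt K(T|s|)^\eps$ there, away from $s=1$.

Its poles lie in $|s-1|\leq20/\ell$ and come only from the characters induced by $\overline\chi$. Indeed, if $\psi\neq\chi$, then the conductor of $\psi$ does not divide $qK$. Factor the exponential into its parts modulo $q$ and modulo $K$. The component belonging to $\overline\chi$ is then seen to be
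$$
\frac{\tau(\chi)\chi(-K)\overline\chi(lh)}{\varphi(q)}\cdot\frac{c_K(lh)}{\varphi(K)},
$$
where $c_K$ is the Ramanujan sum. Put $g_0=g\overline\chi$ and
$$
G(s;K,h):=\sum_l\frac{g_0(l)}{l^s}\frac{c_K(lh)}{\varphi(K)}.
$$
Perron's formula evaluates the inner sum in \eqref{Eq:Step1} by residues, with an error $O(KT^{1/2+\eps})$. Since $\tau(\chi)\tau(\overline\chi)\chi(-1)=q$, we get
\begin{multline}\label{Eq:Step2}
I(h,k)=\frac{q\,\chi(k)\overline\chi(h)}{\varphi(q)\,T}\int_T^U\!\int\frac1{2\pi i}\oint_{|z|=30}\Big(\frac{qt}{2\pi}\Big)^{(z-\beta)/\ell}\frac{E(h,k)}\ell\,dz\,d\nu(v)\,dt\\
+O(T^{\theta-1/2+\eps}),
\end{multline}
where, with $s=1+z/\ell$,
$$
E(h,k):=\Big(\frac kh\Big)^{s-1/2}\sum_{(n,Q)=1}\mu(n)n^{(z-v)/\ell}G(s;nk,h).
$$
The sum over $n$ converges absolutely because $\re v=200$, as the local factors below show.

\smallskip
\emph{Step 3: the Euler product.} The function $E(h,k)$ is the continuation of an Euler product. If $p\nmid Q$, $p^a\Vert k$ and $p^b\Vert h$, its factor at $p$ is
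$$
E_p(a,b)=p^{(a-b)(s-1/2)}\big(G_p(a,b)-p^{(z-v)/\ell}G_p(a+1,b)\big),
$$
where
$$
G_p(a,b)=\sum_{j\geq\max(a-b,0)}\frac{g_0(p^j)}{p^{js}}-\frac{\mathbf 1_{a>b}}{p-1}\frac{g_0(p^{a-b-1})}{p^{(a-b-1)s}}.
$$
In particular,
$$
E_p(0,0)=1+\frac{g_0(p)}{p^{1+z/\ell}}-\frac{g_0(p)}{p^{1+v/\ell}}+\frac1{p^{1+(v-z)/\ell}}+O(p^{-3/2}),
$$
with $g_0(p)=p^{\beta/\ell}+\psi\overline\chi(p)\sum_i(p^{-\alpha_i/\ell}-p^{-u_i/\ell})$. Write $\zeta_1(w)=\zeta(1+w/\ell)$ and $L_1(w)=L(1+w/\ell,\psi\overline\chi)$. Then
\begin{equation}\label{Eq:Euler}
E(1,1)=H\,\frac{\zeta_1(z-\beta)\zeta_1(v-z)}{\zeta_1(v-\beta)}\prod_{i\leq r}\frac{L_1(z+\alpha_i)L_1(u_i+v)}{L_1(z+u_i)L_1(\alpha_i+v)},
\end{equation}
where $H$ is a bounded, uniformly convergent Euler product. This gives $E(1,1)\ll\ell$.

Now set all of $z,v,\beta,\alpha_i,u_i$ equal to zero in the local factors. For $p\nmid Q$ we then have $g_0(p^j)=1$, so $G_p(a,b)$ equals $p/(p-1)$ if $a\leq b$ and $0$ if $a>b$. Hence
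\begin{equation}\label{Eq:Vanish}
E_p(0,0)=\frac p{p-1},\qquad E_p(a,0)=E_p(0,b)=0\quad\text{for }a,b\geq1.
\end{equation}
For $p\mid Q$ the local factor is $\sum_jg_0(p^j)p^{-js}$. It follows that $H\to\mathfrak a^r\varphi(q)/q$ for bounded $u_i$ and $v$. Inserting \eqref{Eq:Euler} in \eqref{Eq:Step2}, we see that $w(1,1)I(1,1)$ gives the asserted main term. When $\psi\neq\chi$ the product over $i$ tends to $1$, and the integral over $z$ equals $1$.

Finally, let $p\mid hk$. Then $p^{(a+b)/2}E_p(a,b)$ is a function with bounded derivatives of the numbers $p^{-z/\ell},p^{-v/\ell},p^{\beta/\ell},p^{-\alpha_i/\ell},p^{-u_i/\ell}$. By \eqref{Eq:Vanish} it vanishes when these all equal $1$, so it is $O((\log p)/\ell)$. Since $E_p(0,0)=1+O(1/p)$ for such $p$, we obtain $E(h,k)\ll\ell\lambda(hk)/\sqrt{hk}$. By \eqref{Eq:Negligible}, the terms with $hk>1$ contribute $o(1)$.
\end{proof}

\subsection{The Conrey--Ghosh--Gonek theorem with a weight}

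\begin{pro}\label{Pro:CGG}
Let $0\leq\phi\leq1$ be continuous and let $\eps>0$. There is $\delta>0$ such that, for large $T$,
$$
\sum_{\substack{\gamma\in\Gamma_\chi\\|f'_{\chi,\gamma}(0)|\geq\delta}}\phi(\mathbf X(\gamma))\geq\Big(\frac{19}{27}\E\phi-\eps\Big)N.
$$
\end{pro}

\begin{proof}
Take $Q=q$ and $\psi=\chi$. Put $Y_\alpha(s)=L(s+\alpha/\ell,\chi)M_\chi(s)$ and
$$
B(s):=\partial_\alpha Y_\alpha(s)\big|_{\alpha=0}=\frac{L'(s,\chi)M_\chi(s)}{\ell}.
$$
For any function $g$ write $g^*(s)=\overline{g(1-\overline s)}$, and note that $\mc W^*=\mc W$. Let $g$ be $Y_\alpha Y_\beta^*\mc W$ or $Y_\beta^*\mc W$. Integrate $gL'/L$ around a rectangle with vertical sides $\re s=c$ and $\re s=1-c$, and use the functional equation on the left side. The horizontal sides can be placed within $O(1)$ of $T$ and $2T$ so as to contribute $O(T^{1/2+\theta+o(1)})$. With $\rho=1/2+i\gamma$, this gives
\begin{multline}\label{Eq:Contour}
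\sum_{\gamma\in\Gamma_\chi}g(\rho)=\frac1{2\pi i}\int_{c+iT}^{c+2iT}\Big(\frac{L'}L(s,\chi)+\log\frac{qt}{2\pi}\Big)g(s)\,ds\\
+\overline{\frac1{2\pi i}\int_{c+iT}^{c+2iT}\frac{L'}L(s,\chi)g^*(s)\,ds}+o(N).
\end{multline}
We evaluate these integrals by Proposition \ref{Pro:Mean}. The mollifier $M_\chi(s)$ is handled by \eqref{Eq:Fourier}, and the logarithm by partial summation in $U$. The function $\ell^{-1}L'/L$ is the derivative at $\alpha_1=0$ of $L(s+\alpha_1/\ell,\chi)/L(s,\chi)$. Cauchy's formula allows us to differentiate the asymptotic formulae in the $\alpha_i$ and $\beta$. We first obtain
\begin{equation}\label{Eq:Shifted}
\sum_{\gamma\in\Gamma_\chi}A_\chi(\gamma)^2|M_\chi(\rho)|^2=\sum_{\gamma\in\Gamma_\chi}|Y_{2\pi}(\rho)|^2\ll N.
\end{equation}

For $g=BB^*\mc W$, we must apply $(1+2\partial_{\alpha_1})\partial_{\alpha_2}\partial_\beta$ to \eqref{Eq:I} with $r=2$, at $\alpha_1=\alpha_2=\beta=u_1=0$ and $u_2=u$. The result is
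\begin{multline*}
-\operatorname*{Res}_{z=0}\frac{e^z(v-z-vz)(z+u)}{z^4(u+v)}\Big(1+\frac2v-\frac2z\Big)\\
=\frac1{u+v}\Big(1+\frac{5u-v}6+\frac{uv}{12}+\frac{2+u}v\Big).
\end{multline*}
Its symmetrization in $u$ and $v$ is
$$
\frac13+\frac1{2u}+\frac1{2v}+\frac1{uv}+\frac{uv}{12(u+v)}.
$$
Integrating against $d\nu(u)\,d\nu(v)$, and putting $S:=m(0)/2+\int_0^\infty m(a)\,da$, we get
\begin{equation}\label{Eq:Second}
\frac1N\sum_{\gamma\in\Gamma_\chi}|B(\rho)|^2\mc W(\rho)\to\Big(S^2+\frac{m(0)^2}{12}+\frac1{12}\int_0^\infty m'(a)^2\,da\Big)\E W.
\end{equation}

Now let $g=B^*\mc W$. The logarithmic term in \eqref{Eq:Contour} contributes $o(N)$, since $\mc I=1$ for $r=0$. In the last integral, $\ell^{-1}(L'/L)B$ is an absolutely convergent Dirichlet series with coefficients $d(k)$, say. We have $d(1)=0$. By \eqref{Eq:Fourier}, we also have $d(k)\ll\lambda(k)$ for the integers $k$ occurring in $\mc W$. So this integral is $o(N)$, by termwise integration and \eqref{Eq:Negligible}. For the remaining term we apply $\partial_{\alpha_1}\partial_\beta$ to \eqref{Eq:I} with $r=1$, which yields
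$$
-\operatorname*{Res}_{z=0}\frac{e^z(v-z-vz)}{vz^3}=\frac12+\frac1v.
$$
Thus
\begin{equation}\label{Eq:First}
\frac1N\sum_{\gamma\in\Gamma_\chi}\overline{B(\rho)}\,\mc W(\rho)\to S\,\E W.
\end{equation}

Take $m(a)=\frac{16}9(\frac12-a)(1+a)$ on $[0,1/2]$ and $m(a)=0$ for $a>1/2$, which is the choice of \cite{CGG}. Then the constants in \eqref{Eq:Second} and \eqref{Eq:First} both equal $19/27$. Admissible smooth functions approximate this $m$ in the Sobolev space $H^1(0,\infty)$. So, given $\eps_1>0$, the method of moments provides a mollifier such that, for large $T$,
$$
\sum_{\gamma\in\Gamma_\chi}\phi(\mathbf X(\gamma))|1-B(\rho)|^2\leq\Big(\frac8{27}\E\phi+\eps_1\Big)N.
$$
By \eqref{Eq:CLT}, the zeros with $|B(\rho)|\geq\eps_1$ have total weight at least $(\frac{19}{27}\E\phi-O(\eps_1))N$. By \eqref{Eq:Shifted}, there is $C$ such that all but $\eps_1N$ zeros satisfy $A_\chi(\gamma)|M_\chi(\rho)|\leq C$. The result now follows from the identity
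$$
2\pi|B(\rho)|=|f'_{\chi,\gamma}(0)|\,A_\chi(\gamma)|M_\chi(\rho)|.\qedhere
$$
\end{proof}

\subsection{Auxiliary $L$-functions of prescribed size}

\begin{pro}\label{Pro:Partner}
Let $\chi$ be primitive of conductor $q$, let $I$ be a non-empty open interval, and let $\eps>0$. There are a constant $C$ and a finite set $\Psi$ of Legendre symbols $\psi_p$, with $p\nmid2q$ and of the same parity as $\chi$, with the following property. For large $T$ and all but $\eps N$ ordinates $\gamma\in\Gamma_\chi$, some $\psi\in\Psi$ satisfies
$$
X_\psi(\gamma)\in I\qquad\text{and}\qquad|f_{\psi,\gamma}(0)|\geq1/C.
$$
\end{pro}

\begin{proof}
Fix an admissible $m$ with $m(0)=1$. Fix also a continuous $\phi:\R\to[0,1]$ with compact support in $I$ and $\kappa:=\E\phi>0$. Let $n$ be a large integer. Let $\Psi$ consist of $n$ Legendre symbols of the required parity, with conductors exceeding $qn^2$, and let $Q$ be the product of these conductors. For $\psi\in\Psi$ and $|z|\leq3$ put
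$$
V_\psi(t,z):=L\Big(\frac12+it+\frac{2\pi iz}\ell,\psi\Big)M_\psi\Big(\frac12+it\Big).
$$

Apply Proposition \ref{Pro:Mean} to pairs of characters in $\Psi$, with $r=0$ and $r=1$, and move the line of integration to $\re s=1/2$. For every polynomial $W$, we find that
\begin{equation}\label{Eq:Covariance}
\frac1T\int_T^{2T}(V_\psi-1)\overline{(V_{\psi'}-1)}\,W(\mathbf X(t))\,dt\to c_{\psi,\psi'}(z)\,\E W.
\end{equation}
Here $c_{\psi,\psi'}(z)=\mathfrak a-1=O(1/n)$ if $\psi\neq\psi'$, and $c_{\psi,\psi}(z)=O(1)$. These implied constants do not depend on $n$, $\Psi$ or $z$. By polarization and the method of moments, \eqref{Eq:Covariance} also holds for bounded continuous $W$. Its left hand side is then bounded uniformly in $z$.

Consider
$$
\Sigma(t,z):=\frac1n\sum_{\psi\in\Psi}\phi(X_\psi(t))\big(V_\psi(t,z)-1\big).
$$
This is holomorphic in $z$, so its maximum on $|z|\leq1$ is controlled by its mean square over $|z|\leq3$. Hence
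$$
\limsup_{T\to\infty}\frac1T\int_T^{2T}\max_{|z|\leq1}|\Sigma(t,z)|^2\,dt\ll\frac1n,
$$
with a constant independent of $\Psi$. In the same way, $\max_{|z|\leq2}|V_\psi(t,z)|$ has bounded mean square. Moreover, the limiting mean square of $n^{-1}\sum_\psi\phi(X_\psi(t))-\kappa$ is at most $1/n$.

Choose first $n$ and then $C_1$ large. Outside a set of $t$ of arbitrarily small relative measure, \eqref{Eq:Stable} holds for every $\psi\in\Psi$, and
$$
\frac1n\Big|\sum_{\psi\in\Psi}\phi(X_\psi(t))V_\psi(t,x)\Big|\geq\frac\kappa2\quad(|x|\leq1),\qquad
\max_{\psi\in\Psi}\max_{|z|\leq2}|V_\psi(t,z)|\leq C_1.
$$
By Lemma \ref{Lem:Regular}(b), all but $\eps N$ ordinates have the form $\gamma=t+2\pi x/\ell$, with such a $t$ and $|x|\leq1$. For each of them, some $\psi$ satisfies $\phi(X_\psi(t))>0$ and $|V_\psi(t,x)|\geq\kappa/2$. Then $X_\psi(\gamma)\in I$ by \eqref{Eq:Stable}, and
$$
|f_{\psi,\gamma}(0)|=\frac{|V_\psi(t,x)|}{|V_\psi(t,x-i)|}\geq\frac\kappa{2C_1}.\qedhere
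$$
\end{proof}

\section{Proofs of Theorems \ref{Thm:Equivalence}, \ref{Thm:Every} and \ref{Thm:Average}}

Let $F$ be as in \eqref{Eq:F}, let $\mathbf X=(X_{\chi_1},\dots,X_{\chi_J})$, and fix a small $\eps>0$. We can choose $\eta>0$ and continuous functions $\phi_j:\R^J\to[0,1]$ such that $\phi_j$ is supported where $x_j\geq x_k+\eta$ for all $k\neq j$, and
\begin{equation}\label{Eq:Partition}
1-\eps\leq\sum_{j\leq J}\E\phi_j\leq1.
\end{equation}
Let $C$ be given by Lemma \ref{Lem:Regular}(c). Call a pair $(j,\gamma)$ with $\gamma\in\Gamma_{\chi_j}$ \emph{good} if $\gamma$ is $C$-regular and its \emph{weight} $\phi_j(\mathbf X(\gamma))$ is positive.

For a good pair put $f=f_{\chi_j,\gamma}$ and $t=\gamma+2\pi z/\ell$. Dividing \eqref{Eq:G} by $b_j(t)A_{\chi_j}(\gamma)$, we see that in $|z|\leq1$ the zeros of $F(1/2+it)$ are those of
\begin{equation}\label{Eq:Dominant}
f(z)+g(z),\qquad\text{where }\|g\|\leq e^{-\eta\sigma/2}.
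\end{equation}
Here $g$ is real on the real axis. Changing the sign of $P_j$ replaces $f+g$ by $g-f$, and the set of good pairs does not depend on the signs. By Lemma \ref{Lem:Regular}(a), the $j$th term is still the largest throughout $|z|\leq1$, in the sense that $A_{\chi_j}$ exceeds every other $A_{\chi_k}$ for real $z$. So good pairs with different $j$ have ordinates more than $2\pi/\ell$ apart.

\subsection{Proof of Theorem \ref{Thm:Every}}
Apply Lemma \ref{Lem:Stay}(a) to \eqref{Eq:Dominant} with $\delta=e^{-\eta\sigma/10}$. Each good pair with $|f'(0)|\geq\delta$ produces a simple zero of $F$ on the critical line, and distinct pairs produce distinct zeros. Therefore
\begin{equation}\label{Eq:Count}
N_0^s(T,F)\geq\sum_{j\leq J}\ \sum_{\substack{\gamma\in\Gamma_{\chi_j}\\|f'_{\chi_j,\gamma}(0)|\geq e^{-\eta\sigma/10}}}\phi_j(\mathbf X(\gamma))-O_J(\eps N).
\end{equation}
By Proposition \ref{Pro:CGG} and \eqref{Eq:Partition}, this is at least $(19/27-O_J(\eps))N$. Letting $\eps\to0$ completes the proof.

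\subsection{Proof of Theorem \ref{Thm:Average}}
Let $\delta$ be given by Proposition \ref{Pro:CGG} for all the $\phi_j$. Approximating the Fej\'er kernel, choose $K$ as in Lemma \ref{Lem:Pair} with $K(0)=1$, so that the constant in \eqref{Eq:Pair} is at most $4/3+\eps$. Choose $0<r_0<1/10$ so small that $K\geq1-\eps$ on $[-r_0,r_0]$. We also require that $f$ has no zero in $0<|z|\leq r_0$ whenever the pair is good and $|f'(0)|\geq\delta$.

By \eqref{Eq:Factor}, each $f$ has $O_C(1)$ zeros in $[-1,1]$. Consider the disjoint annuli $r<|z|\leq10r$, where $r=10^{-i}r_0$ and $0\leq i<H$. If $H$ is large in terms of $C$ and $\eps$, then for one of these values of $r$ the annulus contains no zero of $f$, for all but $O_J(\eps N)$ good pairs. Fix this $r$ and call the remaining good pairs \emph{tame}.

The \emph{cluster} of a tame pair $(j,\gamma)$ is the multiset of ordinates of zeros of $L(s,\chi_j)$ within $2\pi r/\ell$ of $\gamma$. Let $n(j,\gamma)$ be its size. Two tame pairs either have the same index and the same cluster, or have ordinates more than $20\pi r/\ell$ apart. Choose one tame pair for each cluster. The intervals $|z|<2r$ attached to these pairs are then disjoint. By Lemma \ref{Lem:Stay}(b), each interval contains at least one zero of $F_{\mathbf e}$ on average over $e_j$, whatever the other signs are. Hence
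\begin{equation}\label{Eq:Clusters}
\frac1{2^J}\sum_{\mathbf e}N_0(T,F_{\mathbf e})\geq\sum_{(j,\gamma)\text{ tame}}\frac{\phi_j(\mathbf X(\gamma))}{n(j,\gamma)}-O(1).
\end{equation}

We now use an inequality familiar from the study of distinct zeros (see \cite{CGG}). Every positive integer $n$ satisfies $(n-2)(n-3)\geq2\cdot\mathbf 1_{n=1}$, that is,
$$
\frac6n\geq5-n+2\cdot\mathbf 1_{n=1}.
$$
We sum this over the tame pairs with their weights, ignoring errors $O_J(\eps N)$. The total weight is $N$, by \eqref{Eq:CLT} and \eqref{Eq:Partition}. The weighted sum of $n(j,\gamma)$ is at most $4N/3$, by \eqref{Eq:Pair}. The pairs with $n(j,\gamma)=1$ have weight at least $19N/27$, by Proposition \ref{Pro:CGG}. So the right hand side of \eqref{Eq:Clusters} is at least
$$
\frac16\Big(5-\frac43+\frac{38}{27}\Big)N-O_J(\eps N)=\frac{137}{162}N-O_J(\eps N),
$$
which proves the theorem.

\begin{proof}[Proof of Corollary \ref{Cor:Example}]
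Call the function $F_b$. It is a real combination with $q=5$, whose coefficients in \eqref{Eq:G} are $1$ and $-2b\sin(\frac t2\log5)$. Since $\overline{F_b(\overline s)}=F_{-b}(s)$, the number of its zeros on the critical line with $T<|\gamma|\leq2T$ is $N_0(T,F_b)+N_0(T,F_{-b})$. Now apply Theorem \ref{Thm:Average} and sum over dyadic intervals.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Equivalence}}
For $\gamma\in\Gamma_\chi$ put $\mc D(\gamma)=-\sigma^{-1}\log|f'_{\chi,\gamma}(0)|$. In what follows, probability refers to the uniform measure on $\Gamma_\chi$.

\smallskip
\emph{Equivalence of \textup{(ii)} and \textup{(iii)}.} Let $d(\gamma)$ be the distance from $0$ to the nearest other zero of $f_{\chi,\gamma}$, truncated at $1$, with $d(\gamma)=0$ at a multiple zero. If $\gamma$ is $C$-regular, then \eqref{Eq:Factor} gives
$$
d(\gamma)^{O_C(1)}\ll_C|f'_{\chi,\gamma}(0)|\ll_Cd(\gamma).
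$$
By Lemma \ref{Lem:Regular}(c), the negative part of $\mc D$ therefore tends to $0$ in probability. Moreover, (ii) holds for $\chi$ if and only if $\mc D\to0$ in probability.

By the same lemma, the quantity in (iii) equals $X_\chi(\gamma)-\mc D(\gamma)+o(1)$ in probability. By \eqref{Eq:CLT}, $X_\chi(\gamma)$ is asymptotically standard normal. So $\mc D\to0$ implies (iii). Conversely, (iii) implies that the mean of
$$
\arctan X_\chi(\gamma)-\arctan\big(X_\chi(\gamma)-\mc D(\gamma)\big)
$$
tends to $0$. This expression is bounded and its negative part tends to $0$ in probability, so the expression itself tends to $0$ in probability. Since $X_\chi(\gamma)$ is bounded in probability, we conclude that $\mc D\to0$.

\smallskip
\emph{Statement \textup{(ii)} implies \textup{(i)}.} Suppose that (ii) holds for $\chi_1,\dots,\chi_J$. Then the condition on $f'$ in \eqref{Eq:Count} excludes only $o(N)$ zeros. By \eqref{Eq:CLT} and \eqref{Eq:Partition} we get $N_0^s(T,F)\geq(1-O_J(\eps))N$, and $\eps$ is arbitrary.

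\smallskip
\emph{Statement \textup{(i)} implies \textup{(ii)}.} Suppose that (ii) fails for $\chi$. Then there are $\eps,\kappa>0$ and a sequence of $T\to\infty$ for which at least $\kappa N$ ordinates $\gamma=\gamma_n\in\Gamma_\chi$ satisfy
\begin{equation}\label{Eq:Tiny}
\gamma_{n+1}-\gamma_n\leq e^{-\eps\sigma}/\ell.
\end{equation}
By \eqref{Eq:CLT}, after decreasing $\kappa$ and passing to a subsequence, we may assume that they also satisfy $a\leq X_\chi(\gamma)\leq a+\eps/4$ for a fixed $a$.

Apply Proposition \ref{Pro:Partner} with $I=(a-\eps/2,a-\eps/4)$, allowing $\kappa N/2$ exceptions, and then Lemma \ref{Lem:Regular}(c). After passing to a further subsequence, we find a single $\psi=\psi_p$ and a constant $C$ such that $\gg N$ of our ordinates are $C$-regular for the characters and coefficients of \eqref{Eq:Partners}, and satisfy
$$
\frac\eps4<X_\chi(\gamma)-X_\psi(\gamma)<\frac{3\eps}4,\qquad|f_{\psi,\gamma}(0)|\geq\frac1C.
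$$
The coefficients in question are $b_1(t)=2\cos(\frac t2\log p)$ and $b_2(t)=2\cos(\frac t2\log q)$. For such a $\gamma$, and with $t=\gamma+2\pi z/\ell$, put
$$
f(z)=\frac{b_1(t)}{b_1(\gamma)}f_{\chi,\gamma}(z),\qquad
g(z)=\frac{b_2(t)}{b_2(\gamma)}f_{\psi,\gamma}(z),\qquad
\delta=\frac{|b_2(\gamma)|A_\psi(\gamma)}{|b_1(\gamma)|A_\chi(\gamma)}.
$$
The quotients $b_i(t)/b_i(\gamma)$ are $1+o(1)$, and $|f(-i)|$ and $|g(-i)|$ tend to $e^\pi$. Hence $f,g\in\mc K(e^{O(C)})$. For large $T$ we also have $e^{-4\eps\sigma/5}\leq\delta\leq e^{-\eps\sigma/5}$.

In view of \eqref{Eq:Tiny}, Lemma \ref{Lem:Leave} applies. It shows that $F_p^+$ or $F_p^-$ has a zero off the critical line within $2\pi/\ell$ of $1/2+i\gamma$. By \eqref{Eq:Factor}, each such zero arises from $O_C(1)$ of our ordinates. So along a sequence of $T$, one of the functions $F_p^\pm$ has $\gg N$ zeros off the critical line with ordinates in $(T,2T]$. Montgomery's conjecture fails for that function, and the proof is complete.

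\end{document}
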